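\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\aaf}{\mathfrak a}
\newcommand{\gf}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Absolutely Koszul Monomial Rings]
{On the Absolutely Koszul Property and the Poincar\'e-Betti Series of Modules over Quadratic Monomial Rings}
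\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the absolutely Koszul algebras $R=S/\aaf$, where $S$ is a polynomial ring over an arbitrary field and $\aaf$ is a monomial ideal. This answers a question of Conca, De Negri and Rossi. If $\Gamma$ is the graph whose edge ideal is the polarization of $\aaf$, then $R$ is absolutely Koszul if and only if the independence polynomial of every induced subgraph of $\Gamma$ with at least one edge is non-positive at $-1/2$. The same condition characterizes the quadratic monomial rings which are generalized Golod, those whose Koszul dual is coherent, and those over which the Poincar\'e-Betti series of all finitely generated graded modules have a common denominator. We give applications to Stanley-Reisner rings of graphs and surfaces and to algebras with a quadratic Gr\"obner basis.
\end{abstract}

\maketitle

\section{Introduction}

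Let $k$ be a field and $R=S/\aaf$ a standard graded quotient of the polynomial ring $S=k[x_1,\ldots,x_n]$. We are interested in the minimal free resolutions of arbitrary finitely generated graded $R$-modules in the case where $\aaf$ is generated by monomials of degree two.

The Poincar\'e-Betti series and the linearity defect of such a module $M$ are
\[
P^R_M(t):=\sum_{i\ge0}\dim_k\Tor^R_i(M,k)\,t^i,\qquad
\ld M:=\sup\{i\mid H_i(\lin F)\neq0\}.
\]
Here $\lin F$ is obtained from the minimal free resolution $F$ of $M$ by deleting all matrix entries of degree at least two. The ring $R$ is \emph{Koszul} if $\ld k=0$, and \emph{absolutely Koszul} if $\ld M<\infty$ for all $M$ (see \cite{HI,IR}). It is \emph{good} in the sense of Roos \cite{Ro} if all series $P^R_M(t)$ are rational functions with one common denominator.

By Fr\"oberg \cite{Fr}, the Koszul monomial rings are exactly the quadratic ones. Herzog and Iyengar \cite{HI} proved that a Koszul algebra is absolutely Koszul if it is the image of a complete intersection under a Golod map, and that absolutely Koszul algebras are good. Roos \cite{Ro} found quadratic monomial rings which are not good, for instance $k[a,b,c,d]/(a^2,ab,c^2,cd)$.

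In \cite[Question 4.15]{CDR} Conca, De Negri and Rossi ask for the classification of the absolutely Koszul algebras with monomial relations. Conca, Iyengar, Nguyen and R\"omer \cite[Section 4]{CINR} established the property when $\aaf$ is the sum of a quadratic monomial complete intersection and a monomial ideal with a $2$-linear resolution, and for universally Koszul monomial rings. Algebras with at most four relations and algebras with $\dim_kR_2\le3$ are treated in \cite{MM} and \cite{AS}. The general problem is recorded as open in \cite{Bo}.

We solve it by a numerical criterion. Let $\Gamma$ be a finite simple graph. A set of vertices is \emph{independent} if it contains no edge. For a set $W$ of vertices we put
\[
\chi(W):=\sum_{\sigma\subset W\ \text{independent}}\Big(-\frac12\Big)^{|\sigma|}.
\]
We call $W$ an \emph{obstruction} if $W$ is not independent and $\chi(W)>0$. The polarization of a quadratic monomial ideal replaces each generator $x_i^2$ by $x_ix_i'$, with a new variable $x_i'$. It is the edge ideal $I(\Gamma)$ of a graph $\Gamma$.

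\begin{Thm}\label{main}
Let $k$ be any field, let $\aaf\subset S$ be generated by monomials of degree two, and let $I(\Gamma)$ be its polarization. For $R=S/\aaf$ the following are equivalent:
\begin{enumerate}
\item $R$ is absolutely Koszul.
\item $R$ is good.
\item $R$ is generalized Golod.
\item The graded algebra $\Ext_R(k,k)$ is coherent.
\item $\Gamma$ has no obstruction.
\end{enumerate}
\end{Thm}

Section \ref{sec_koszul} recalls the notions in (3) and (4) and relates them to (1) and (2) for arbitrary Koszul algebras.

In Section \ref{sec_complex} we compute homology over $\Ext_R(k,k)$ by a finite complex indexed by the independent sets of $\Gamma$. Its normalized Euler characteristic is $\chi$. We prove that, under a genericity hypothesis, a minimal set of vertices carrying homology in degree two has no cohomology in degrees zero and one. This is the reason why the sign of an Euler characteristic can decide the problem.

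In Section \ref{sec_generic} we verify the hypothesis over a division ring associated with a right-angled Coxeter group. Specializing to matrices over $k$ gives the modules needed for both directions of the theorem.

In Section \ref{sec_nilpotent} we show that edge ideals of graphs without obstruction define generalized Golod rings. Section \ref{sec_proof} completes the proof of Theorem \ref{main}, and the last section contains applications.

There are closely related recent results on groups. Fisher, Linton and S\'anchez-Peralta \cite{FLS} proved that a finitely generated virtually RFRS group of cohomological dimension two is coherent exactly when its second $L^2$-Betti number vanishes. They used this to characterize the coherent two-dimensional Coxeter groups, as conjectured by Jankiewicz and Wise. Our number $\chi(W)$ is the Euler characteristic of a right-angled Coxeter group, so the equivalence of (4) and (5) is a counterpart of their characterization for algebras, with no bound on the dimension. The passage from a vanishing second Betti number to a free kernel in Section \ref{sec_nilpotent} is parallel to a theorem of Fisher and S\'anchez-Peralta \cite{FS}.

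\section{Koszul Algebras and Coherence}\label{sec_koszul}

In this section $R$ is any Koszul algebra with $\dim_kR_1=n$. The arguments are essentially known (see \cite{Av1,BR,HI,Ro}), and we include them in the form in which we need them.

The algebra $E:=\Ext_R(k,k)$ is the quadratic dual of $R$. Its relations are symmetric tensors, so $E\cong E^{\mathrm{op}}$ and we may pass between left and right modules. Moreover, $E=U(L)$ is the enveloping algebra of the homotopy Lie algebra $L=\bigoplus_{i\ge1}L_i$. We use graded Lie algebras as in \cite[Section 10]{Av2}. In particular, odd elements have squares in $L$, and the Poincar\'e-Birkhoff-Witt theorem (PBW) holds in every characteristic: the ordered monomials in a homogeneous basis of $L$, with no odd element repeated, form a basis of $E$.

Following Avramov \cite{Av1}, we call $R$ \emph{generalized Golod} if $U(L_{>s})$ is a free associative algebra for some $s$. Freeness is equivalent to $\Tor_2^{U(L_{>s})}(k,k)=0$, and it persists for all larger $s$. The algebra $E$ is \emph{coherent} if every finitely presented graded $E$-module $Y$ has a resolution by finitely generated free modules, that is, if all $\Tor^E_p(k,Y)$ are finite-dimensional.

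We put $U:=U(L_{\ge2})$. Then $E$ is free of rank $2^n$ over $U$, and $\bar E:=E\otimes_Uk$ is the exterior algebra on $L_1$.

\begin{Lem}\label{basic}
The algebra $U$ has finite global dimension. For a finitely generated graded $R$-module $M$ we have
\[
\ld M=\sup\{j-p\mid \Tor^E_p(k,\Ext_R(M,k))_j\neq0\},
\]
where $\Ext_R(M,k)$ is graded by cohomological degree.
\end{Lem}
\begin{proof}
Since $E$ is Koszul, $\Tor^E(k,Y)$ is the homology of a complex with terms $R_p^*\otimes Y$. For $Y=\bar E$ the graded dual of this complex is the Koszul complex of $R$. Hence $\Tor^U(k,k)=\Tor^E(k,\bar E)$ is finite-dimensional. For $Y=\Ext_R(M,k)$ the graded dual is $\lin F$, because the linear entries of the differential of $F$ describe the action of $E_1$. Thus $H_i(\lin F)$ is the graded dual of $\bigoplus_p\Tor_p^E(k,Y)_{i+p}$.
\end{proof}

\begin{Prop}\label{forward}
If $R$ is generalized Golod, then $E$ is coherent. If $E$ is coherent, then $R$ is absolutely Koszul and good.
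\end{Prop}
\begin{proof}
Let $U(L_{>s})$ be free and let $Y$ be finitely presented. The algebra $Q=U(L/L_{>s})$ is Noetherian. The $Q$-modules $\Tor_p^E(Q,Y)=\Tor_p^{U(L_{>s})}(k,Y)$ vanish for $p\ge2$ and are finitely generated for $p\le1$. The change of rings spectral sequence for $E\to Q$ shows that all $\Tor^E_p(k,Y)$ are finite-dimensional.

Now let $E$ be coherent. The bounded complexes $X$ of finitely generated graded $R$-modules for which $\Ext_R(X,k)$ is finitely presented are closed under mapping cones. They include $k$, and hence all complexes with homology of finite length. If $X'$ is the cone of multiplication by a variable on $X$, then there is an exact sequence
\[
0\to\Ext^{\bullet-1}_R(X,k)\to\Ext^\bullet_R(X',k)\to\Ext^\bullet_R(X,k)\to0.
\]
If the middle term is finitely presented, then $\Ext_R(X,k)$ is finitely generated, being a quotient of it, and finitely presented, being also a submodule. Starting from the Koszul complex of a module $M$, we conclude that $Y=\Ext_R(M,k)$ is finitely presented.

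By Lemma \ref{basic}, $Y$ has a finite resolution by finitely generated free $U$-modules. So $P_M^R(t)=\Hilb_Y(t)$ is a polynomial divided by the polynomial $1/\Hilb_U(t)=(1+t)^n\Hilb_R(-t)$. Furthermore, $\Tor^E(\bar E,Y)=\Tor^U(k,Y)$ is finite-dimensional. Since $\bar E$ is Koszul, the spectral sequence for $E\to\bar E$ bounds the supremum in Lemma \ref{basic}.
\end{proof}

\begin{Prop}\label{backward}
Let $Y$ be a finitely presented graded $E$-module such that some $\Tor_p^E(k,Y)$ is infinite-dimensional. Then there is a graded $R$-module $M$ of finite length with $\ld M=\infty$ and
\[
P^R_M(t)=(1+t^{-1})\,t^{-j}\Hilb_{Y_{\ge j}}(t)+(b-at^{-1})\Hilb_E(t)
\]
for suitable integers $a,b,j$.
\end{Prop}
\begin{proof}
The space $\Tor_{p+1}^E(k,Y/Y_{\ge j})$ is finite-dimensional and lives in degrees at most $j+p$. For large $j$ the module $Y':=Y_{\ge j}(j)$ is therefore the cokernel of a map $\varphi:E(-1)^b\to E^a$ with entries in $E_1=R_1^*$, and some $\Tor^E_p(k,Y')$ is infinite-dimensional. The entries of $\varphi$ define a multiplication $R_1\otimes k^a\to k^b$, and thus an extension
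\[
0\to k(-1)^b\to M\to k^a\to0
\]
of $R$-modules whose connecting map in $\Ext_R(-,k)$ is $\pm\varphi$. So $\Ext_R(M,k)$ is an extension of $(\ker\varphi)(1)$ by $Y'$, which gives the formula. The difference of internal and cohomological degree is preserved by $E$ and takes different values on the two pieces. Hence $Y'$ is a direct summand, and Lemma \ref{basic} gives $\ld M=\infty$.
\end{proof}

\section{The Complex of Independent Sets}\label{sec_complex}

In this section and the next two, $\Gamma$ is a graph on $[n]=\{1,\ldots,n\}$ and $R=S/I(\Gamma)$. Two vertices are \emph{compatible} if they are distinct and not adjacent. For $W\subset[n]$ we write $W-v$ for $W\setminus\{v\}$, and $W_v$ for the set of vertices in $W$ which are compatible with $v$.

Let $N$ be a vector space with operators $X_1,\ldots,X_n$, written on the right, such that operators of compatible vertices commute up to sign. For an independent set $\sigma$ put $X_\sigma:=\prod_{u\in\sigma}X_u$. We define a complex $C(W;N)$ by
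\[
C_p(W;N):=\bigoplus_{\sigma\subset W\text{ independent},\ |\sigma|=p}NX_\sigma .
\]
Its differential is given by the inclusions $NX_\sigma\subset NX_{\sigma-u}$ with the simplicial signs. We denote its homology by $H_p(W;N)$. For $v\in W$ there is an exact sequence of complexes
\begin{equation}\label{link}
0\to C_\bullet(W-v;N)\to C_\bullet(W;N)\to C_{\bullet-1}(W_v;NX_v)\to0.
\end{equation}

\subsection{The Complex over the Koszul Dual}
The algebra $E$ has generators $\xi_1,\ldots,\xi_n$ and relations $\xi_u^2=0$ for all $u$ and $\xi_u\xi_v+\xi_v\xi_u=0$ for compatible $u,v$. The subalgebra $E_W$ generated by the $\xi_u$ with $u\in W$ is the corresponding algebra for the induced subgraph on $W$. By PBW, $E$ is free over $E_W$ on either side. For $E$-modules we form $C(W;-)$ with the operators $\xi_u$.

\begin{Lem}\label{foata}
\begin{enumerate}
\item If a right $E$-module $Y$ is free over $E_\sigma$ for every independent set $\sigma$, then $\Tor^E_p(Y,k)\cong H_p([n];Y)$.
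\item For each vertex $v$ there is an exact sequence of left $E$-modules
\[
0\to E\otimes_{E_{[n]_v\cup\{v\}}}k(-1)\to E\otimes_{E_{[n]-v}}k\to k\to0.
\]
\end{enumerate}
\end{Lem}
\begin{proof}
We use the partially commutative monoid of Cartier and Foata \cite{CF}, in which compatible letters commute. Up to signs, a basis of $E$ is given by the elements $w$ of this monoid which have no factor $uu$. The letters with which $w$ can end form an independent set $T(w)$, and $E\xi_\sigma$ is spanned by the $w$ with $\sigma\subset T(w)$. Thus $C([n];E)$ is the direct sum of the augmented chain complexes of the simplices $T(w)$. Only $w=1$ contributes homology, so this complex resolves $k$. Since $E\xi_\sigma\cong E\otimes_{E_\sigma}k$, we have $\Tor^E(Y,E\xi_\sigma)=\Tor^{E_\sigma}(Y,k)$, which is $Y\xi_\sigma$ in homological degree zero. This proves (1).

The kernel of the right hand map in (2) has as a basis the $w$ with $T(w)=\{v\}$. These are the elements $w'v$ for which $T(w')$ is disjoint from $[n]_v\cup\{v\}$. So right multiplication by $\xi_v$ gives the left hand map.
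\end{proof}

\subsection{Minimal Sets with Homology in Degree Two}

\begin{Def}
A \emph{$\Gamma$-system} in a ring $\Lambda$ is a family of elements $X_u,X_u^*$, $u\in[n]$, such that
\begin{enumerate}
\item $X_u^2=0$ and $X_uX_u^*+X_u^*X_u=1$,
\item $X_u,X_u^*$ commute with $X_v,X_v^*$ whenever $u,v$ are compatible.
\end{enumerate}
\end{Def}

The element $e_u:=X_u^*X_u$ is idempotent, with $\Lambda X_u=\Lambda e_u$ and $X_u\Lambda=(1-e_u)\Lambda$. If $N$ is a right $\Lambda$-module, then $X_u$ maps $N(1-e_u)$ bijectively onto $Ne_u$. For an independent set $\sigma$ we obtain
\begin{equation}\label{cube}
N=\bigoplus_{\tau\subset\sigma}N_\sigma X_\tau,\qquad N_\sigma:=N\prod_{u\in\sigma}(1-e_u),
\end{equation}
where each $X_\tau$ is injective on $N_\sigma$.

Note that $C(W;\Lambda)$ is a complex of finitely generated projective left modules and that $C(W;N)=N\otimes_\Lambda C(W;\Lambda)$. For a left module $V$ we denote the cohomology of $\Hom_\Lambda(C(W;\Lambda),V)$ by $H^p(W;V)$. We have $\Hom_\Lambda(\Lambda X_\sigma,V)=V/\sum_{u\in\sigma}X_uV$.

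If $\Lambda$ is an algebra over a field $K$, we equip $N\otimes_KV$ with the operators $a\otimes b\mapsto aX_u\otimes X_ub$. The complex $C(W;N\otimes_KV)$ is then the subcomplex of $C(W;N)\otimes_KV$ with summands $NX_\sigma\otimes X_\sigma V$.

\begin{Prop}\label{dichotomy}
Let $\Lambda$ be a $K$-algebra with a $\Gamma$-system, $N$ a right module and $V$ a left module. Assume that
\begin{enumerate}
\item $H_1(W;N\otimes_KV)=H_2(W;N\otimes_KV)=0$,
\item $H_2(W;N)\neq0$, and $H_2(W-u;N)=0$ for all $u\in W$.
\end{enumerate}
Then $H^0(W;V)=H^1(W;V)=0$.
\end{Prop}
\begin{proof}
We write $2$-chains as antisymmetric families indexed by the ordered compatible pairs in $W$. Choose a cycle $\omega$ with non-zero class in $H_2:=H_2(W;N)$. Thus $\omega_{uv}=-\omega_{vu}\in NX_uX_v$, and $\sum_v\omega_{uv}=0$ for every $u$.

An element $b\in H^0(W;V)=\bigcap_{u\in W}X_uV$ lies in every $X_\sigma V$. So $\omega\otimes b$ is a cycle of $C(W;N\otimes V)$, and by (1) it is a boundary. Therefore $[\omega]\otimes b=0$ in $H_2\otimes V$, and $b=0$.

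A $1$-cocycle is represented by elements $\delta_u\in V$ with $\delta_u-\delta_v\in X_uV+X_vV$ for compatible $u,v$. We have to find $b\in V$ with $b\equiv\delta_u$ modulo $X_uV$ for all $u\in W$. The cocycle condition provides elements $m_{uv}=m_{vu}\in V$ with $m_{uv}\equiv\delta_u$ modulo $X_uV$. Put
\[
c_u:=\sum_v\omega_{uv}\otimes m_{uv}=\sum_v\omega_{uv}\otimes(m_{uv}-\delta_u)\in NX_u\otimes X_uV.
\]
By antisymmetry $\sum_uc_u=0$. By (1) there is an antisymmetric family $\beta_{uv}\in NX_uX_v\otimes X_uX_vV$ with $c_u=\sum_v\beta_{uv}$. Then
\[
\eta_{uv}:=\omega_{uv}\otimes m_{uv}-\beta_{uv}
\]
defines a cycle $\eta$ of $C(W;N)\otimes V$.

Fix $u\in W$. In $C(W;N)\otimes V/X_uV$ the cycle $\eta-\omega\otimes\delta_u$ vanishes on all pairs containing $u$. It is thus a cycle of $C(W-u;N)\otimes V/X_uV$, and a boundary by (2). It follows that
\[
[\eta]\equiv[\omega]\otimes\delta_u\quad\text{modulo }H_2\otimes X_uV\qquad\text{for all }u\in W.
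\]
Choose a $K$-linear form $\lambda$ on $H_2$ with $\lambda[\omega]=1$. Then $b:=(\lambda\otimes1)[\eta]$ has the required property.
\end{proof}

\section{Construction of Generic Modules}\label{sec_generic}

In this section $k$ is algebraically closed. We construct $\Gamma$-systems for which hypothesis (1) of Proposition \ref{dichotomy} always holds, and we derive graded $E$-modules from them.

\subsection{Hughes-Free Division Rings}
Let $H$ be a locally indicable group, and let $D$ be a division ring which contains a crossed product $F*H$ over a division ring $F$ and is generated by it. For $H'\le H$ let $D(H')$ be the division subring generated by $F*H'$. One calls $D$ \emph{Hughes-free} if, for every $H'$, representatives of distinct cosets $H'h$ are left linearly independent over $D(H')$. By \cite[Corollary 8.3]{Gr} this agrees with the original definition. We use the following results.

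\begin{enumerate}
\item[(D1)] A Hughes-free division ring is unique up to isomorphism over $F*H$ \cite{Hu}. In particular, for the group algebra $kH$, the automorphisms of $H$ extend to $D$.
\item[(D2)] If $H$ is free, then $F*H$ is a free ideal ring. Its universal division ring of fractions is obtained by universally inverting a set of square matrices \cite[Chapter 7]{Co}, and it is Hughes-free \cite{Le,LL}.
\item[(D3)] Let $H$ be finitely generated, and let $H_1\supset H_2\supset\cdots$ be normal subgroups with trivial intersection such that each $H/H_i$ is locally indicable and virtually abelian. Then $kH$ has a Hughes-free division ring $D$. The rank of a matrix over $kH$ in $D$ equals, for large $i$, its rank in the Ore division ring $D_i$ of $k[H/H_i]$ \cite[Theorem 1.2]{Ja}.
\item[(D4)] A finitely generated right-angled Coxeter group has a subgroup of finite index with a chain as in (D3). Indeed, it is virtually RFRS \cite[Theorem 2.2]{Ag}, and finitely generated RFRS groups have such chains \cite[Section 6]{OS}.
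\end{enumerate}

A division ring generated by $kH$ is determined by its rank function \cite[Chapter 7]{Co}. In (D3) the ring $D$ therefore embeds in an ultraproduct of the $D_i$. Each $D_i$ is finite-dimensional over its center. Together with the Nullstellensatz this gives:

\begin{enumerate}
\item[(D5)] In the situation of (D3), a finite system of non-commutative polynomial equations over $k$ which has a solution in $D$ has a solution in a matrix algebra $M_m(k)$ with $m\ge1$.
\end{enumerate}

Fix $d\ge1$. For $u\in[n]$ let $G_u$ be a product of $d$ infinite dihedral groups. Let $G$ be the quotient of the free product of the $G_u$ in which $G_u$ and $G_v$ commute for compatible $u,v$. This is a right-angled Coxeter group. We write $G_W$ for the subgroup generated by the $G_u$ with $u\in W$. Using (D4), we choose a normal subgroup $H\subset[G,G]$ of finite index $r$ in $G$ to which (D3) applies. From now on $D$ is the Hughes-free division ring of $kH$.

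Vanishing results like the next one appear in \cite{JKS,SG}. We give a direct proof.

\begin{Lem}\label{torzero}
For every subgroup $H'\le H$ we have $\Tor_1^{kH'}(D(H'),D(H'))=0$.
\end{Lem}
\begin{proof}
Let $s$ be a Coxeter generator. Then $G=G'*_{G''}(G''\times\langle s\rangle)$, where $G'$ is generated by the other generators and $G''$ by those among them which commute with $s$. Killing $s$ gives a surjection $[G,G]\to[G',G']$. Its kernel acts freely on the Bass-Serre tree, so it is free. By induction $[G,G]$, and hence $H'$, has a finite subnormal series with free factors.

We show by induction on the length of such a series that an exact sequence $0\to V_1\to V\to V_2\to0$ of $kH'$-modules splits whenever $V_1,V_2$ are $D(H')$-modules. Recall that $kH'\to D(H')$ is a ring epimorphism. Thus an action of $kH'$ extends to $D(H')$ in at most one way, and $kH'$-linear maps between $D(H')$-modules are $D(H')$-linear.

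The trivial group causes no problem. Otherwise let $H''$ be the last proper term of the series. By induction the sequence splits over $H''$, so $V$ is a $D(H'')$-module. By uniqueness this structure is compatible with conjugation by $H'$. Hence we have a sequence of modules over the crossed product $B:=D(H'')*(H'/H'')\subset D(H')$. The division ring $D(H')$ is Hughes-free for $B$. By (D1) and (D2) it arises from $B$ by universally inverting certain square matrices. These act bijectively on the appropriate powers of $V_1$ and $V_2$, hence on those of $V$. So $V$ is a $D(H')$-module, and the sequence splits.

Finally, the $k$-dual of the $\Tor$ group in the statement is the group
\[
\Ext^1_{kH'}\big(D(H'),\Hom_k(D(H'),k)\big),
\]
which we have just shown to be zero.
\end{proof}

\subsection{A Generic $\Gamma$-System}
The right action of $G$ on $D\otimes_{kH}kG=D^r$ defines a homomorphism
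\[
kG\to\Lambda_0:=M_r(D).
\]
An element of $H$ is mapped to a diagonal matrix whose entries are conjugates of it. By (D1) the map $kH\to\Lambda_0$ extends to $D$.

As a right $G_W$-module, $D^r$ is a direct sum of modules induced from $H_W:=H\cap G_W$, and the inducing modules are vector spaces over $D(H_W)$. Every left $\Lambda_0$-module $V$ is a vector space over $D(H_W)$ as well. Lemma \ref{torzero} gives
\begin{equation}\label{hone}
H_1(G_W,D^r\otimes_kV)=\Tor_1^{kG_W}(D^r,V)=0,
\end{equation}
where the left side is group homology for the diagonal action.

Write $G_u=T_u\rtimes(\Z/2)^d$ with $T_u=\Z^d$. A non-zero element of $kT_u$ divides a non-zero element of $k[T_u\cap H]$, so it is invertible in $\Lambda_0$. Hence $kG_u\to\Lambda_0$ extends to the localization $B_u:=k(T_u)\rtimes(\Z/2)^d$. By Galois theory $B_u$ is the algebra of $2^d\times2^d$ matrices over a field. We obtain unital homomorphisms
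\[
\iota_u:\End_k\big({\textstyle\bigwedge}k^d\big)\to B_u\to\Lambda_0
\]
whose images commute for compatible vertices.

Let $\varepsilon_j$ and $\varepsilon_j^*$ be exterior multiplication by the $j$-th basis vector and the dual contraction. Let $O$ be a commutative $k$-algebra with elements $z_1,\ldots,z_d$, where some $z_i$ is a unit. Then
\begin{equation}\label{system}
X_u:=\sum_{j=1}^d\iota_u(\varepsilon_j)\otimes z_j,\qquad X_u^*:=\iota_u(\varepsilon_i^*)\otimes z_i^{-1}
\end{equation}
is a $\Gamma$-system in $\Lambda_0\otimes_kO$.

For the rest of this subsection $O=K$ is a finitely generated field extension of $k$. The ring $D\otimes_kK$ is Noetherian. It is a domain, since two non-zero elements stay non-zero at a suitable $k$-point of a finitely generated subalgebra of $K$. Let $D_K$ be its Ore division ring. We put $N:=D_K^r$, which is a left $D_K$-vector space and a right $\Lambda_0\otimes K$-module.

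\begin{Prop}\label{diagonal}
For every left $\Lambda_0\otimes K$-module $V$, every $W\subset[n]$ and every $p>0$ we have $H_p(W;N\otimes_KV)=0$.
\end{Prop}
\begin{proof}
Let $J_u\subset N\otimes_KV$ be spanned by the elements $ag\otimes b-a\otimes gb$ with $g\in G_u$, and let $P_u:=NX_u\otimes X_uV$. The quotient by $J_u$ is $N\otimes_{KG_u}V=N\otimes_{B_u\otimes K}V$. Since $X_u^2=0$, it follows that $P_u\subset J_u$. Moreover, $P_u$ is the image of the projection $p_u(a\otimes b)=ae_u\otimes(1-e_u)b$. If $u,v$ are compatible, then $p_u$ preserves $J_v$ and commutes with $p_v$.

For a family of subspaces $A_u$ we write $A_W:=\sum_{u\in W}A_u$ and consider the condition
\begin{equation}\label{star}
A_v\cap A_W\subset A_{W_v}\qquad\text{for all }W\subset[n]\text{ and }v\notin W.
\end{equation}

\smallskip\noindent\emph{Claim 1: The family $(J_u)$ satisfies \eqref{star}.}

We have $N\otimes_KV=D_K\otimes_{D\otimes K}(D^r\otimes_kV)$, and $D_K$ is flat over $D\otimes K$. By \eqref{hone} the first homology of
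\[
G_{W\cup\{v\}}=G_W*_{G_{W_v}}(G_{W_v}\times G_v)
\]
with coefficients in $N\otimes_KV$ vanishes. The Mayer-Vietoris sequence in degree zero now says that $J_W\cap(J_{W_v}+J_v)=J_{W_v}$. This proves the claim.

\smallskip\noindent\emph{Claim 2: Let $(A_u)$ satisfy \eqref{star}, where $A_u\in\{J_u,P_u\}$ for all $u$. Then \eqref{star} still holds after replacing one $A_w$ by $P_w$.}

Only the case $w\in W$ requires an argument. Let $x\in A_v$ with $x=y+y'$, where $y\in P_w$ and $y'\in A_{W-w}$. By \eqref{star} for the vertex $w$ we can write $y=\sum y_u$ with $y_u\in A_u$, where $u$ runs over the vertices of $(W-w)\cup\{v\}$ compatible with $w$. Applying $p_w$, we may assume that all $y_u$ lie in $P_w$. Put $y_v=0$ if $v$ is adjacent to $w$. Then
\[
x-y_v\in A_v\cap A_{W-w}\subset A_{W_v-w}.
\]
Since $y_v\in P_w$, and $y_v\ne0$ only if $w\in W_v$, the claim follows.

\smallskip
By the two claims the family $(P_u)$ satisfies \eqref{star}. Applying $p_v$, we get
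\[
P_v\cap P_{W-v}=\sum_{u\in W_v}p_vP_u\qquad\text{for }v\in W.
\]
This means that the connecting map $H_0(W_v;P_v)\to H_0(W-v;N\otimes V)$ of \eqref{link} is injective. The complex $C(W_v;P_v)$ is a direct summand of $C(W_v;N\otimes V)$. The assertion follows from \eqref{link} by induction on $|W|$.
\end{proof}

\begin{Cor}\label{generic}
\begin{enumerate}
\item If $\Gamma$ has no obstruction, then $H_2([n];N)=0$.
\item If $W$ is an obstruction which is minimal under inclusion, then $H^0(W;V)=H^1(W;V)=0$ for every left $\Lambda_0\otimes K$-module $V$.
\end{enumerate}
\end{Cor}
\begin{proof}
Put $h_p(W):=\dim_{D_K}H_p(W;N)$. By \eqref{cube} the space $NX_\sigma$ has dimension $r2^{-|\sigma|}$, so
\[
\sum_p(-1)^ph_p(W)=r\chi(W).
\]
For the left module $N^\vee:=\Hom_{D_K}(N,D_K)$ the space $H^p(W;N^\vee)$ is dual to $H_p(W;N)$. Call $W$ \emph{dependent} if $h_p(W)\neq0$ for some $p\ge2$.

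Let $W$ be a minimal dependent set. Since $C(W_v;NX_v)$ is a direct summand of $C(W_v;N)$, the sequence \eqref{link} gives $h_p(W)=0$ for $p\ge3$. Hence $h_2(W)>0$. By Propositions \ref{dichotomy} and \ref{diagonal} we have $H^0(W;V)=H^1(W;V)=0$ for all $V$. Taking $V=N^\vee$ we get $h_0(W)=h_1(W)=0$, so $\chi(W)>0$. An independent set has $h_0>0$ by \eqref{cube}. Thus $W$ is an obstruction, which proves (1).

Next let $\{u,v\}$ be an edge. Then $\chi(\{u,v\})=0$, so $h_0(\{u,v\})=h_1(\{u,v\})$. Proposition \ref{diagonal} gives
\[
0=(NX_u\cap NX_v)\otimes(X_uN^\vee\cap X_vN^\vee)=H_1(\{u,v\};N)\otimes H^0(\{u,v\};N^\vee).
\]
So both numbers are zero, and $h_0(W)=0$ for every $W$ containing an edge. Consequently every obstruction is dependent. A minimal obstruction contains a minimal dependent set, which is again an obstruction. The two sets therefore coincide, and (2) follows from the previous paragraph.
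\end{proof}

\subsection{Specialization to Graded Modules}

\begin{Thm}\label{modules}
\begin{enumerate}
\item If $\Gamma$ has no obstruction, then there is a non-zero graded right $E\otimes k[z]$-module $Y$, free of finite rank over $k[z]$, such that $\Tor_2^E(Y,k)$ is finite-dimensional. Here $z$ is central of degree one.
\item If $[n]$ is a minimal obstruction, then for every $d\ge1$ there is a finitely presented graded right $E$-module $Y$ such that some $\Tor^E_p(Y,k)$ is infinite-dimensional and $\Hilb_Y(t)=c/(1-t)^d$ with $c>0$.
\end{enumerate}
\end{Thm}
\begin{proof}
Put $O:=k[z_1,\ldots,z_d]$ and $O_i:=O[z_i^{-1}]$.

In case (1) we take $d=1$. Corollary \ref{generic}, with $K=k$ and $z_1=1$, shows that $H_2([n];\Lambda_0)=0$. Since $\Lambda_0$ is semisimple, there are $\Lambda_0$-linear maps $h$ with $\partial h+h\partial=\mathrm{id}$ in degree two. Rescaling all $X_u$ by a central unit does not change the complex, so we have such maps on $C([n];\Lambda_0\otimes O_1)$.

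In case (2) we claim that $C:=C([n];\Lambda_0\otimes O_i)$ is exact in degrees zero and one for every $i$. Otherwise let $p\le1$ be minimal with $H_p(C)\neq0$. The ring $\Lambda_0\otimes O_i$ is Noetherian, so $H_p(C)$ has a simple quotient $V$. As $C$ consists of projective modules, $H^p([n];V)=\Hom(H_p(C),V)\neq0$. Every element of $O_i$ acts on $V$ as zero or bijectively. Thus $V$ is a module over $\Lambda_0\otimes K$, where $K$ is the residue field of a prime ideal of $O_i$. This contradicts Corollary \ref{generic}. Hence for every $i$ there are module maps $h$ with $\partial h+h\partial=\mathrm{id}$ in degrees zero and one.

In both cases the maps $h$ are matrices whose entries are Laurent polynomials with coefficients in $M_r(D)$. Consider the following conditions: the $\iota_u$ are unital homomorphisms, they commute for compatible vertices, and the $h$ are maps between the appropriate images of idempotents satisfying the stated identities. These are finitely many polynomial equations over $k$ in finitely many elements of $D$. By (D5) we may replace $D$ by $M_m(k)$. We obtain a non-zero finite-dimensional space $N_0=k^{rm}$ such that \eqref{system} defines a $\Gamma$-system acting on $N_0\otimes O_i$. The complex $C([n];N_0\otimes O_i)$ is exact in degree two in case (1), and in degrees zero and one in case (2).

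Choose invertible, pairwise anticommuting operators $\gamma_1,\ldots,\gamma_n$ on $N_1:=(k^2)^{\otimes n}$. For example, let $\gamma_u$ act as $\mathrm{diag}(1,-1)$ on the first $u-1$ factors and exchange the coordinates of the $u$-th factor. Then $\xi_u\mapsto\gamma_u\otimes X_u$ makes
\[
Y:=N_1\otimes N_0\otimes O
\]
a graded right $E\otimes O$-module. By \eqref{cube} the localization $Y\otimes_OO_i$ is free over each $E_\sigma$. Lemma \ref{foata} gives
\[
\Tor_p^E(Y,k)\otimes_OO_i\cong N_1\otimes H_p([n];N_0\otimes O_i).
\]
The $O$-module $\Tor_p^E(Y,k)$ is finitely generated, so it is finite-dimensional exactly when these localizations vanish for all $i$. This proves (1), and it shows in case (2) that $Y$ is finitely presented. In case (2) the alternating sum of the ranks of the modules $C_p([n];N_0\otimes O_i)$ is $rm\chi([n])\ne0$. Hence some $\Tor^E_p(Y,k)$ is infinite-dimensional.
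\end{proof}

\section{The Nilpotent Quotients of the Homotopy Lie Algebra}\label{sec_nilpotent}

In this section we prove the following theorem.

\begin{Thm}\label{golod}
If $\Gamma$ has no obstruction, then $R=S/I(\Gamma)$ is generalized Golod.
\end{Thm}

We put $Q_s:=U(L/L_{>s})$ and have to show that
\[
\Tor_2^E(Q_s,k)=\Tor_2^{U(L_{>s})}(k,k)
\]
vanishes for some $s$. This is not affected by a field extension, so we continue to assume that $k$ is algebraically closed. We will first show that this $Q_s$-module has rank zero and then that it has no torsion.

\subsection{Rank Functions}
For a graded Lie algebra $\gf$ we filter $U(\gf)$ by giving weight one to the odd elements of $\gf$ and weight two to the even ones. By PBW, $\Cl(\gf):=\gr U(\gf)$ is the Clifford algebra of the squaring map of the odd part of $\gf$ over the central polynomial ring $\Sym(\gf_\ev)$.

A filtration of a module $Y$ is \emph{good} if it is exhaustive and bounded below and $\gr Y$ is finitely generated. Two good filtrations $F,F'$ are joined, up to a shift, by finitely many of the good filtrations $(F_m+F'_{m+j})_m$, $j\in\Z$. The graded modules of two consecutive ones are, up to shifts, extensions of the same two modules. By this standard argument the ranks and supports of $\gr Y$ used below do not depend on the good filtration.

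For a finitely generated left $Q_s$-module $M$ we regard $\gr M$ as a module over $\Sym((L/L_{>s})_\ev)$. We denote its rank by $\rho_s(M)$, normalized so that $\rho_s(Q_s)=1$. The function $\rho_s$ is additive on exact sequences.

In characteristic different from two, the next lemma is a case of a result of Aubry and Lemaire \cite{AL}.

\begin{Lem}\label{domain}
Let $\Cl_j\subset\Cl(L_{\ge2})$ be generated by the odd elements of degree at most $j$ and the even elements of degree at most $2j$. Then $\Cl_j$ is a Noetherian domain. Consequently $\Cl(L_{\ge2})$ is an Ore domain.
\end{Lem}
\begin{proof}
Let $Z_1$ and $Z_0$ be the spaces of odd and even generators. The algebra $\Cl_j$ is free of finite rank over $\Sym Z_0$. The squaring map $Z_1\to Z_0$ has no non-trivial zero. Indeed, the lowest homogeneous component $x$ of a zero satisfies $x^2=0$. Then $U$ is free over $k[x]/(x^2)$, which contradicts Lemma \ref{basic}.

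Hence there is a subspace $Z'\subset Z_0$ of codimension $\dim Z_1$ such that $Z_1\to Z_0/Z'$ has no non-trivial zero. The components of this map define an Artinian complete intersection of quadrics, and $\Cl_j/Z'\Cl_j$ is its Koszul dual. So $\Cl_j/Z'\Cl_j$ has finite global dimension. A basis of $Z'$ is a central regular sequence, so the same holds for $\Cl_j$.

We grade $\Cl_j$ by weight. Every finitely generated graded module has a finite free resolution, so its rank over $\Sym Z_0$ is a multiple of the rank of $\Cl_j$. If $a\neq0$ is homogeneous, then $\Cl_ja$ has positive rank and hence full rank. The left annihilator of $a$ then has rank zero and vanishes. Thus $\Cl_j$ is a domain.
\end{proof}

For a finitely generated left $U$-module $Y$ we can now define the integer $\rk Y$ as the rank of $\gr Y$ over $\Cl(L_{\ge2})$. The first half of the following proof compares ranks by means of a tensor product with diagonal action, a device used for group algebras in \cite{JL}.

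\begin{Prop}\label{transfer}
Let $Y$ be a finitely generated graded left $E$-module. There is an $s_0$ such that
\[
\rho_s(Q_s\otimes_EY)\le\frac{\dim_k(N\otimes_EY)}{\dim_kN}
\]
for all $s\ge s_0$ and all non-zero finite-dimensional graded right $E$-modules $N$.
\end{Prop}
\begin{proof}
We show that $2^{-n}\rk Y$ lies between the two sides.

Make $N$ a left module by the antipode of the Hopf algebra $E$, and let $E$ act diagonally on $Y':=Y\otimes_kN$. Then $k\otimes_EY'\cong N\otimes_EY$. Choose a good filtration $F$ of the $U$-module $Y$ by graded subspaces. For the filtration $F_mY\otimes N$ of $Y'$ the action on the second factor has lower order. Thus $\gr Y'$ is a sum of $\dim N$ copies of $\gr Y$, and $\rk Y'=\dim N\cdot\rk Y$. By the graded Nakayama lemma, $Y'$ is generated over $U$ by $2^n\dim(k\otimes_EY')$ elements. Therefore
\[
\dim N\cdot\rk Y\le2^n\dim(N\otimes_EY).
\]

For the other inequality write $Y=U^b/Z$ and use the quotient filtration. There are $q:=b-\rk Y$ elements of $Z$ whose leading forms are left linearly independent over $\Cl(L_{\ge2})$. These forms lie in $\Cl_j^b$ for some $j$. Let $s\ge2j$ and $\gf:=L_{\ge2}/L_{>s}$. By PBW, $\Cl(\gf)$ contains $\Cl_j$ and is free over it. So the $q$ leading forms stay independent in $\Cl(\gf)^b$.

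We have $Q_s\otimes_EY=U(\gf)\otimes_UY$. For the quotient filtration from $U(\gf)^b$, the associated graded module is therefore a quotient of $\Cl(\gf)^b$ by a submodule containing $\Cl(\gf)^q$. Its rank over $\Sym(\gf_\ev)$ is at most $b-q$ times that of $\Cl(\gf)$. This filtration may be used to compute $\rho_s$, since a good filtration over $Q_s$ is also good over $U(\gf)$. As $\gr Q_s$ is free of rank $2^n$ over $\Cl(\gf)$, we get $\rho_s(Q_s\otimes_EY)\le2^{-n}\rk Y$.
\end{proof}

\begin{Cor}\label{rankzero}
If $\Gamma$ has no obstruction, then $\rho_s(\Tor_2^E(Q_s,k))=0$ for large $s$.
\end{Cor}
\begin{proof}
Let $F$ be the minimal free resolution of the left $E$-module $k$, and let $Y_p$ be the cokernel of $F_{p+1}\to F_p$. For every right module $N$ the sequence
\[
0\to\Tor_2^E(N,k)\to N\otimes_EY_2\to N\otimes_EF_1\to N\otimes_EY_1\to0
\]
is exact. We apply Proposition \ref{transfer} to $Y_1$ and $Y_2$. For all large $s$ we obtain
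\[
\rho_s(\Tor_2^E(Q_s,k))\le\dim\Tor_2^E(N,k)/\dim N
\]
for all non-zero finite-dimensional graded $N$. Take $N=Y/z^mY$, where $Y$ is the module of Theorem \ref{modules}(1). The numerator is at most $\dim\Tor_2^E(Y,k)$ plus the dimension of the $k[z]$-torsion of $\Tor_1^E(Y,k)$. This bound is finite and independent of $m$, while $\dim N$ tends to infinity with $m$.
\end{proof}

\subsection{Absence of Torsion}

\begin{proof}[Proof of Theorem \ref{golod}]
We use induction on $n$, the case $n=0$ being trivial. The Lie algebra $L$ is generated by the $\xi_u$, so it is $\Z^n$-graded. Let $L^W$ be the sum of its components whose multidegree is supported in $W$. Then $E_W=U(L^W)$. By induction and Corollary \ref{rankzero} we can choose $s$ such that $U(L^W_{>s})$ is free for every proper subset $W\subset[n]$ and such that $M:=\Tor_2^E(Q_s,k)$ satisfies $\rho_s(M)=0$.

Put $\gf:=L/L_{>s}$ and $\gf^W:=L^W/L^W_{>s}$. Since $Q_s=U(\gf)$ is free over $U(\gf^W)$, we have
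\[
\Tor_p^E(Q_s,E\otimes_{E_W}k)=Q_s\otimes_{U(\gf^W)}\Tor_p^{E_W}(U(\gf^W),k).
\]
For $p=2$ and $W\neq[n]$ this is zero. Fix a vertex $v$ and put $W(v):=[n]_v\cup\{v\}$. Lemma \ref{foata}(2) yields an embedding
\[
M\hookrightarrow Q_s\otimes_{U(\gf^{W(v)})}M_v
\]
with a finitely generated $U(\gf^{W(v)})$-module $M_v$.

Choose a good filtration of $M_v$. Give the right side the tensor product filtration and $M$ the induced one, which is good because $\Cl(\gf)$ is Noetherian. By PBW, the $\Sym(\gf_\ev)$-module $\gr M$ embeds in a finite direct sum of copies of
\[
\Sym(\gf_\ev)\otimes_{\Sym(\gf^{W(v)}_\ev)}\gr M_v.
\]
So all associated primes of $\gr M$ are extended from $\Sym(\gf_\ev^{W(v)})$. The support of $\gr M$ in $\gf_\ev^*$ is therefore stable under translation by the annihilator of $\gf_\ev^{W(v)}$.

The support does not depend on the filtration, so this holds for all $v$ at once. The intersection of the sets $W(v)$ is the set of isolated vertices of $\Gamma$. It is independent, and hence $\bigcap_v\gf_\ev^{W(v)}=0$. Thus the annihilators span $\gf_\ev^*$, and the support is either empty or all of $\gf_\ev^*$. Since $\rho_s(M)=0$, it is empty and $M=0$.
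\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

In this section $k$ is arbitrary and $R=S/\aaf$ is as in the theorem. Let $R'$ be the ring defined by the polarization $I(\Gamma)$, with Koszul dual $E'=U(L')$.

\begin{proof}[Proof of Theorem \ref{main}]
The ring $R$ is the quotient of $R'$ by a regular sequence of linear forms $x_i-x_i'$. All intermediate rings are Koszul, so each step divides the Poincar\'e-Betti series of $k$ by $1+t$. The long exact change of rings sequence for $\Ext$ then shows that $E\to E'$ is injective. By PBW we get $L_{\ge2}=L'_{\ge2}$, and $E'$ is free of finite rank over $E$.

Theorem \ref{golod} now gives (5)$\Rightarrow$(3). Proposition \ref{forward} gives (3)$\Rightarrow$(4), and it shows that (4) implies (1) and (2). It remains to prove that (1) and (2) both fail if $\Gamma$ has an obstruction.

Let $W$ be a minimal obstruction and $d\ge1$. We apply Theorem \ref{modules}(2) to the induced subgraph on $W$ over the algebraic closure of $k$. The resulting module is finitely presented, hence defined over a finite extension of $k$. Restricting scalars gives an $E'_W$-module $Y$ with the same properties. The induced module $Y_d:=Y\otimes_{E'_W}E'$ is finitely presented over $E'$ and has no resolution by finitely generated free modules. Since $E'$ is free of finite rank over $E$, both statements also hold over $E$. Furthermore,
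\[
\Hilb_{Y_d}(t)=\frac{c_d}{(1-t)^d}\cdot\frac{\Hilb_{E'}(t)}{\Hilb_{E'_W}(t)},\qquad c_d>0,
\]
where the last factor is a non-zero rational function independent of $d$.

Proposition \ref{backward} produces $R$-modules $M_d$ with $\ld M_d=\infty$, so (1) fails. The formula in that proposition shows that the order of the pole of $P^R_{M_d}(t)$ at $t=1$ tends to infinity with $d$. These series have no common denominator, so (2) fails.
\end{proof}

\section{Applications to Stanley-Reisner Rings and Gr\"obner Degenerations}

In this section we evaluate the criterion for some classes of rings. Condition (5) depends only on $\Gamma$, so we first note:

\begin{Cor}
For a quadratic monomial ring, the properties (1)--(4) of Theorem \ref{main} do not depend on the field and do not change under polarization.\qed
\end{Cor}

\begin{Ex}
The function $\chi$ is multiplicative on disjoint unions of graphs. Its values on the paths with $1,\ldots,6$ vertices are $\frac12,0,-\frac14,-\frac14,-\frac18,0$. On the cycles with $3,\ldots,7$ vertices they are $-\frac12,-\frac12,-\frac14,0,\frac18$. Two disjoint paths on three vertices form an obstruction, and this is the example of Roos from the introduction. It follows that the edge ideal of a path or a cycle defines an absolutely Koszul ring exactly when there are at most six vertices.
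\end{Ex}

Let $\Delta$ be a flag simplicial complex. Its Stanley-Reisner ring is $k[\Delta]=S/I(\Gamma)$, where the independent sets of $\Gamma$ are the faces of $\Delta$.

\begin{Cor}
\begin{enumerate}
\item If $\Delta$ is a triangle-free graph, then $k[\Delta]$ is absolutely Koszul if and only if any $m\ge3$ vertices span at most $2m-4$ edges of $\Delta$.
\item If $\Delta$ is a flag triangulation of a closed connected surface, then $k[\Delta]$ is absolutely Koszul if and only if the surface is a sphere.
\end{enumerate}
\end{Cor}
\begin{proof}
If the subcomplex $\Delta_W$ induced on $W$ has $m$ vertices, $e$ edges and $f$ triangles, then $\chi(W)=1-\frac m2+\frac e4-\frac f8$. This gives (1).

For a closed surface of Euler characteristic $\epsilon$, the full vertex set has $\chi=1-\epsilon/2$. It is an obstruction unless the surface is a sphere. Now let $\Delta$ be a sphere, and let $\Delta_W$ be connected and not a simplex. Its $1$-skeleton divides the sphere into its $f$ triangles and $f'$ further regions. By flagness the latter have boundary length at least four. Euler's formula gives $8\chi(W)=3f+4f'-2e\le0$. In particular, $\chi\le\frac12$ for every non-empty connected induced subcomplex. If $\Delta_W$ has components with vertex sets $W_1,\ldots,W_l$ and $l\ge2$, then $\chi(W)=1+\sum_i(\chi(W_i)-1)\le0$.
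\end{proof}

By (1), every $4$-regular triangle-free graph $\Delta$ gives a Koszul algebra which is not good. Such graphs exist with arbitrarily large girth, and an obstruction must contain a cycle of $\Delta$. Hence no finite list of forbidden induced subgraphs can replace condition (5).

Finally, the criterion gives a sufficient condition for algebras which are not monomial.

\begin{Cor}
Let $I\subset S$ be a homogeneous ideal with a quadratic Gr\"obner basis. If the graph of the polarization of $\ini(I)$ has no obstruction, then $S/I$ is generalized Golod, absolutely Koszul and good.
\end{Cor}
\begin{proof}
Let $E=U(L)$ and $E^\circ=U(L^\circ)$ be the Koszul duals of $S/I$ and $S/\ini(I)$. They have the same Hilbert series, so $\dim L_i=\dim L_i^\circ$ for all $i$ by PBW. Choose a weight vector which defines $\ini(I)$, and filter $E$ by the dual weights. Then $\gr E$ is a quotient of $E^\circ$, hence equal to it. The subspace $\gr L$ contains the generators and is closed under brackets and squares of odd elements. So it contains $L^\circ$, and the two are equal.

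By Theorem \ref{main} the algebra $U(L^\circ_{>s})$ is free for some $s$. It is contained in $\gr U(L_{>s})$ and has the same Hilbert series. Lifts of homogeneous free generators are therefore free generators of $U(L_{>s})$. Now apply Proposition \ref{forward}.
\end{proof}

\end{document}
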